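\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\kk}{\mathbf k}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Star}{star}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}

\title{Stable Intersections of Lorentzian Tropical Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

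\begin{abstract}
Jensen and Yu proved that stable intersections of constant coefficient tropicalizations of irreducible varieties are connected through codimension one, and observed that this fails for non-constant coefficients. We show that it can fail only when the stable intersection lies in finitely many parallel hyperplanes. Realizability is not needed. The theorem holds for linear images of connected tropical cycles that satisfy a local Hodge index condition, and outside the exceptional case this class is closed under stable intersection. It contains all tropical linear spaces and, with suitable weights, the tropicalizations of irreducible varieties over all algebraically closed valued fields. We also show that the Hodge index condition cannot be dropped, and we characterize it by a connectivity property.
\end{abstract}

\maketitle

\section{Introduction}

The stable intersection of tropical cycles in $\RR^n$ is the limit of their intersections under small generic displacements \cite{FS, AR, JY}. To compute it by walking from facet to facet, one needs to know that it is connected through codimension one. Tropicalizations of irreducible varieties have this property \cite{BJSST, CP}. They are even $(d-l)$-connected through codimension one, where $d$ is the dimension and $l$ is the dimension of the lineality space \cite{MY, GHM}.

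Jensen and Yu \cite[Theorem~6.1]{JY} proved that, over a trivially valued field, a stable intersection of tropicalizations of irreducible varieties is again such a tropicalization as a set, and so is connected through codimension one. They also found two obstacles to going further. With non-constant coefficients, a stable intersection of hypersurfaces can be a union of several parallel affine spaces. Without irreducibility, connectivity through codimension one is not preserved even for fans \cite[Example~6.2]{JY}. Yu \cite[Corollary~5]{YuPrime} later proved connectivity for hypersurfaces with arbitrary coefficients, under a condition on their Newton polytopes. Both proofs rest on the irreducibility of an algebraic variety.

We remove both the assumption on the coefficients and the assumption of realizability. We call a cycle \emph{Lorentzian} if it looks locally like a Lorentzian fan in the sense of Ross \cite{Ross}, and \emph{L-irreducible} if it is a non-zero push-forward of a connected Lorentzian cycle under a linear map. Our results are the following.

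\begin{itemize}
\item A stable intersection of L-irreducible cycles is L-irreducible unless it is contained in a finite union of parallel hyperplanes. In every case it is a sum of numerically proportional L-irreducible cycles, and for fans there is no exception. This is the main result, Theorem~\ref{thm:main}.
\item L-irreducible cycles are $(d-l)$-connected through codimension one (Theorem~\ref{thm:higher}). We obtain a necessary and sufficient condition for the connectivity of any stable intersection as above that affinely spans $\RR^n$ (Corollary~\ref{cor:iff}).
\item The tropicalization of an irreducible variety over any algebraically closed valued field supports an L-irreducible cycle. Outside the exceptional case, a stable intersection of such tropicalizations over one field is again the tropicalization of an irreducible variety (Theorem~\ref{thm:realizable}).
\item A two-dimensional fan satisfies the Hodge index condition exactly when all non-zero projections of its positive modifications are connected through codimension one (Theorem~\ref{thm:converse}).
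\end{itemize}

The main theorem thus contains the connectivity statement of \cite[Theorem~6.1]{JY}. It also applies when the factors come from fields of different characteristics, or from valuated matroids that are realizable over no field.

Section~\ref{sec:basics} contains the local theory, which relies on a theorem of Ross \cite{Ross} and of Br\"and\'en and Leake \cite{BL}. In Section~\ref{sec:hodge} we study disconnected divisors on a connected Lorentzian cycle. We are guided there by the classical derivation of Zariski's lemma and Bertini's theorem from the Hodge index theorem. The Hodge index condition for fans goes back to Babaee and Huh \cite{BH}, and Cartwright \cite{Cartwright} used the same local condition to prove a Hodge index theorem for compact tropical surfaces.

The main theorem is proved in Section~\ref{sec:connectivity}, without algebraic geometry. Its closest algebraic relative is Debarre's connectedness theorem for complex abelian varieties \cite{Debarre}, from which we take the idea that branching of a sum map forces a degeneracy of the summands. Section~\ref{sec:ideals} and the Appendix treat tropicalizations, and Section~\ref{sec:sharp} shows that the hypotheses are needed.

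\medskip
\noindent
{\bf Notations and conventions.} Polyhedral complexes are finite and need not be rational. Hyperplanes are affine. A \emph{function} on a polyhedral set is always continuous and piecewise affine with finitely many pieces. It is \emph{conical} if it is positively homogeneous. \emph{Convex} functions are defined on the whole ambient space. Topological statements about a cycle refer to its support.

\section{Lorentzian Cycles and Their Basic Properties}
\label{sec:basics}

A \emph{$d$-cycle} in $\RR^n$ is a pure $d$-dimensional polyhedral complex with real weights $\mu(\sigma)$ on its facets, such that $\sum_{\sigma\supset\tau}\mu(\sigma)n_{\sigma/\tau}=0$ at each ridge $\tau$. Here $n_{\sigma/\tau}$ is the unit normal to $\tau$ pointing into $\sigma$. A rational cycle takes this form when each multiplicity is multiplied by the covolume of the lattice parallel to its facet. Cycles are identified with their refinements, and facets of weight zero are discarded. A cycle is \emph{positive} if no weight is negative. We write $\link_w X$ for the fan of directions at a point $w$. For a cell $\tau$, we write $\Star_\tau X$ for the link at a relative interior point of $\tau$, modulo the directions of $\tau$.

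For a function $f$ on $X$, the $(d-1)$-cycle $f\cdot X$ has weight $\sum_{\sigma\supset\tau}\mu(\sigma)\,\partial f/\partial n_{\sigma/\tau}$ on $\tau$, in a structure where $f$ is affine on cells. We use the following standard facts. See \cite{AR, JY} for rational cycles and \cite{Mihatsch} for real ones.
\begin{itemize}
\item The product $f\cdot X$ is local and bilinear, and it vanishes for affine $f$. It is positive if $f$ is convex and $X$ is positive. We have $f\cdot g\cdot X=g\cdot f\cdot X$.
\item A linear map $p$ gives a push-forward $p_*X$ with $p_*((f\circ p)\cdot X)=f\cdot p_*X$. For positive $X$, its support is the union of the images of the facets on which $p$ is injective.
\item Up to a positive factor, stable intersection with an affine space given by independent equations $\ell_j=c_j$ is multiplication by $\prod_j\max(\ell_j,c_j)$. For a positive cycle, the support of the result is the limit of the intersections with generic translates of the space. The stable intersection $X_1\cdots X_k$ is that of $X_1\times\dots\times X_k$ with the diagonal.
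\item If $C$ is a $1$-cycle, the total weight $\deg(f\cdot C)$ is the weighted sum of the slopes of $f$ along the unbounded edges. In particular it is zero for bounded $f$.
\end{itemize}

A convex function $h$ is \emph{adapted} to $X$ if its domains of linearity are pointed and $X$ is a subcomplex of the complex that they form. It is adapted to a function on $X$ if that function is affine on the resulting cells. A suitable sum of absolute values of affine functions is adapted to any given finite data, and adding a convex function preserves adaptedness. If $X$ is positive and $h$ is adapted to it, then by strict convexity the support of $h^j\cdot X$ is the whole $(d-j)$-skeleton of $X$. For $j<d$ this skeleton is connected if $X$ is, because the cells are pointed.

Two $d$-cycles $X$ and $Y$ are (numerically) \emph{proportional} if there is a $\lambda>0$ with
$$\deg(g_1\cdots g_d\cdot X)=\lambda\deg(g_1\cdots g_d\cdot Y)$$
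for all convex $g_1,\dots,g_d$. This relation is preserved by push-forward and by multiplication with a convex function.

\begin{lemma}
\label{lem:numerical}
Let $X$ be a $d$-cycle.
\begin{enumerate}
\item If $f-f'$ is bounded, then $f\cdot X$ and $f'\cdot X$ are proportional with $\lambda=1$.
\item If $X$ is positive and non-zero, and $h$ is convex with pointed domains of linearity, then $\deg(h^d\cdot X)>0$.
\item If $X$ is positive, an affine function $\psi$ is locally constant on $X$ if and only if $\max(\psi,0)\cdot X=0$. It is then locally constant on every positive cycle proportional to $X$.
\item Proportional fans are scalar multiples of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $f-f'$ last, to a $1$-cycle. For (2), note that translating $h$ changes it by a bounded function. We may therefore assume that a vertex of the complex of $h$ lies in the relative interior of a facet of $X$. This point has positive weight in the positive cycle $h^d\cdot X$.

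If $\psi$ is not constant on some facet, then $\max(\psi,c)\cdot X\neq0$ for some $c$, and hence for $c=0$ by (1) and (2). The converse is clear, and the second sentence of (3) follows from (2).

For (4), view both fans as subfans of the normal fan of a simple polytope. For each ray take a function that is linear on cones, positive on that ray and zero on the others. It is a difference of convex functions. The degree of the product of these functions over the rays of a $d$-dimensional cone is a fixed positive multiple of the weight of that cone.
\end{proof}

For a positive two-dimensional fan $F$ and conical functions $f,g$ on it, put $Q(f,g)=\deg(f\cdot g\cdot F)$. Each facet $\sigma$ meets the unit sphere in an arc, and integration by parts along these arcs gives
\begin{equation}
\label{eqn:integral}
Q(f,g)=\sum_\sigma\mu(\sigma)\int_{\sigma\cap S^{n-1}}(fg-f'g').
\end{equation}
We say that $F$ is \emph{Hodge} if $Q$ is not positive definite on any two-dimensional space of conical functions.

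It is enough to test this on the functions that are linear on the cones of one pointed fan structure. Indeed, any conical function is $f_0+f_1$, with $f_0$ of this kind and $f_1$ zero on the rays. Then $Q(f_0,f_1)=0$, and $Q(f_1,f_1)\le0$ by Wirtinger's inequality, since the arcs are shorter than $\pi$.

\begin{lemma}
\label{lem:local}
Let $F$ be a Hodge fan and let $h$ be conical and adapted to $F$. If $Q(f,h)=0$, then $Q(f,f)\le0$, with equality only if $f\cdot F=0$.
\end{lemma}

\begin{proof}
Since $Q(h,h)>0$, the form is negative semidefinite on the orthogonal complement of $h$. An isotropic vector $f$ in this complement is therefore in the kernel of $Q$. Pairing $f$ with functions that are non-zero on only one ray of $f\cdot F$ shows that $f\cdot F=0$.
\end{proof}

\begin{definition}
\label{def:lorentzian}
A positive cycle $\Gamma$ is \emph{Lorentzian} if
\begin{enumerate}
\item[(L1)] $\Star_\tau\Gamma\setminus\{0\}$ is connected for every cell $\tau$ of codimension at least two in $\Gamma$, and
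\item[(L2)] $\Star_\tau\Gamma$ is Hodge for every cell $\tau$ of codimension two in $\Gamma$.
\end{enumerate}
A non-zero cycle $X$ in $\RR^n$ is \emph{L-irreducible} if $X=p_*\Gamma$ for a connected Lorentzian cycle $\Gamma$ in some $\RR^N$ and a linear map $p:\RR^N\to\RR^n$.
\end{definition}

\begin{lemma}
\label{lem:product}
Being Lorentzian does not depend on the polyhedral structure. Stars and products of Lorentzian cycles are Lorentzian.
\end{lemma}

\begin{proof}
A product of two fans of positive dimension stays connected when the origin is removed. A product $C_1\times C_2$ of positive one-dimensional fans is Hodge: a function that is linear on its cones has the form $f=f_1+f_2$, and $Q(f,f)=2\deg(f_1\cdot C_1)\deg(f_2\cdot C_2)$. The lemma follows, because stars of stars are stars, stars of a product are products of stars, and a refinement only adds stars of the form $\Star_\tau\Gamma\times\RR^j$.
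\end{proof}

\begin{theorem}[{\cite[Section~4]{Ross}; see also \cite{BL}}]
\label{thm:ross}
Let $F$ be a positive simplicial fan of dimension $d\ge2$ that satisfies \textup{(L1)} and \textup{(L2)}. Consider the functions that are linear on its cones, and suppose that one of them is strictly convex. For strictly convex $g_1,\dots,g_{d-2}$ among them, the form $\deg(f\cdot f'\cdot g_1\cdots g_{d-2}\cdot F)$ in $f,f'$ has exactly one positive eigenvalue.
\end{theorem}

\begin{proposition}
\label{prop:closed}
If $\Gamma$ is Lorentzian and $g$ is convex, then $g\cdot\Gamma$ is Lorentzian.
\end{proposition}

\begin{proof}
In a structure where $g$ is affine on cells, a star of $g\cdot\Gamma$ of dimension $e\ge2$ has the form $G=\bar g\cdot F$. Here $F$ is a star of $\Gamma$ and $\bar g$ is convex and conical. Let $h$ be conical and adapted to $F$. We claim that $\deg(f\cdot f'\cdot h^{e-2}\cdot G)$ is not positive definite on any plane of conical functions on $G$.

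Given such a plane, choose a simple polytope whose normal fan contains $F$ and $G$ as subfans and makes all functions involved linear on cones. The functions in the plane then extend to $F$. Add a small positive multiple of the support function of the polytope to $\bar g$ and to $h$, apply Theorem~\ref{thm:ross}, and pass to the limit. This proves the claim.

For $e=2$ the claim is (L2). If $G$ were a sum of two non-zero fans $G_1,G_2$ meeting only at the origin, then the functions $h\mathbf 1_{G_1}$ and $h\mathbf 1_{G_2}$ would be orthogonal with positive squares. This proves (L1).
\end{proof}

\begin{example}
\label{ex:class}
Tropical hypersurfaces are Lorentzian by Proposition~\ref{prop:closed}. Bergman fans of matroids are Lorentzian \cite{AHK, Ross}. Hence connected tropical manifolds in $\RR^n$ are L-irreducible, and in particular so are the tropical linear spaces of loopless valuated matroids. These need not be tropicalizations, even as sets \cite{YuMatroid}.
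\qed
\end{example}

\section{Disconnected divisors and level sets}
\label{sec:hodge}

We now pass from the local condition to global statements. A \emph{surface} is a $2$-cycle. By Lemma~\ref{lem:product}, the link of a Lorentzian surface at any point $w$ is Hodge. We write $Q_w$ for its form, and apply it to functions after subtracting their value at $w$.

\begin{lemma}
\label{lem:hodge}
Let $S$ be a connected Lorentzian surface and let $g$ be convex. Let $D$ and $D'$ be disjoint non-zero sums of connected components of $g\cdot S$. Then $g\cdot D=g\cdot D'=0$, and
$$D-\lambda D'=\phi\cdot S$$
for some $\lambda>0$ and some bounded function $\phi$ on $S$.
\end{lemma}

\begin{proof}
Choose $h$ adapted to $S$ and $g$, and use its polyhedral structure. Choose $\lambda>0$ so that $E=D-\lambda D'$ satisfies $\deg(h\cdot E)=0$. The cycle $C=h\cdot S$ is the $1$-skeleton of $S$, a connected graph with positive weights. Consider functions $\phi$ on $C$ that are affine on edges and constant on unbounded edges. On these, $\phi\mapsto\phi\cdot C$ is a weighted graph Laplacian, so its image consists of all $0$-cycles of degree zero on the vertices. We can thus choose $\phi$ with $\phi\cdot C=h\cdot E$.

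We extend $\phi$ to a bounded function on $S$ without creating new vertices. Triangulate each bounded polygon by diagonals and extend affinely. In an unbounded polygon, take the direction of one unbounded edge and extend $\phi$ to be constant in that direction. This only adds rays that start at existing vertices.

For a vertex $w$, let $\varepsilon_w$ be $1$ if $w\in D$, $-\lambda$ if $w\in D'$, and $0$ otherwise. Put $f_w=\varepsilon_wg-\phi$. Near $w$ we have $f_w\cdot S=E-\phi\cdot S$, so $Q_w(f_w,h)=0$ by the choice of $\phi$. Lemma~\ref{lem:local} gives $Q_w(f_w,f_w)\le0$. On the other hand,
$$\sum_wQ_w(f_w,f_w)=\deg(g\cdot D)+\lambda^2\deg(g\cdot D')-2\deg(\phi\cdot E)+\deg(\phi\cdot\phi\cdot S).$$
The last two terms vanish because $\phi$ is bounded, and the first two are degrees of positive cycles. Hence $g\cdot D=g\cdot D'=0$ and every $Q_w(f_w,f_w)$ is zero. By Lemma~\ref{lem:local} the cycle $E-\phi\cdot S$ vanishes near every vertex. Every edge has a vertex, so this cycle is zero.
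\end{proof}

\begin{proposition}
\label{prop:bertini}
Let $\Gamma$ be a connected Lorentzian cycle and let $g$ be convex. The connected components of $g\cdot\Gamma$ are proportional to each other. If there is more than one, then $g^2\cdot\Gamma=0$.
\end{proposition}

\begin{proof}
This is trivial if $d=\dim\Gamma\le1$. Let $d\ge2$, let $D_1\ne D_2$ be components, and let $h$ be adapted to $\Gamma$ and $g$. The surface $S=h^{d-2}\cdot\Gamma$ is connected, and it is Lorentzian by Proposition~\ref{prop:closed}. Apply Lemma~\ref{lem:hodge} to the curves $h^{d-2}\cdot D_i$. We get $h^{d-2}\cdot g\cdot D_i=0$, so $g\cdot D_i=0$ by Lemma~\ref{lem:numerical}(2). This proves the second statement.

By Lemmas~\ref{lem:hodge} and~\ref{lem:numerical}(1) the two curves are proportional. With $P_i(h)=\deg(h^{d-1}\cdot D_i)>0$, this gives
$$\frac{\deg(a\cdot h^{d-2}\cdot D_1)}{P_1(h)}=\frac{\deg(a\cdot h^{d-2}\cdot D_2)}{P_2(h)}$$
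for every convex $a$. The same holds with $h+ta$ in place of $h$, for all $t\ge0$. So $P_1(h+ta)/P_2(h+ta)$ has derivative zero in $t$. Thus $P_1(h+a)=\lambda P_2(h+a)$ for all convex $a$, with $\lambda$ independent of $a$. Now take $a=\sum t_ig_i$ and compare the coefficients of $t_1\cdots t_{d-1}$.
\end{proof}

The next lemma is the key step. It says that level sets can be disconnected only if, at some level, an entire component fails to be transverse.

\begin{lemma}
\label{lem:level}
Let $S$ be a connected Lorentzian surface with a fixed polyhedral structure. Let $\ell$ be an affine function and put $S_c=\max(\ell,c)\cdot S$. If $S_{c_0}$ is disconnected for some $c_0$, then some connected component of some $S_c$ is contained in the union of the cells on which $\ell$ is constant.
\end{lemma}

\begin{proof}
Call a point \emph{transverse} if it lies in the relative interior of a facet on which $\ell$ is not constant. Let $T$ be the closure of the set of transverse points. Suppose the conclusion fails. Then every component of every $S_c$ contains a transverse point. Let $D\neq D'$ be components of $S_{c_0}$ and write $D-\lambda D'=\phi\cdot S$ as in Lemma~\ref{lem:hodge}.

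\smallskip
\emph{Step 1.} For every $c$ we have $\phi\cdot S_c=\max(\ell,c)\cdot(D-\lambda D')=0$, since $\ell$ is constant on $D$ and $D'$. As $\phi$ is bounded, the maximum principle shows that it is constant on each component of the curve $S_c$. Subdivide $T$ into polygons on which $\phi$ is affine. On each of them $\phi=\alpha\ell+\beta$ for constants $\alpha,\beta$, and we call $\alpha$ the \emph{slope} of the polygon. For $w\in T$, let $\mathcal A(w)$ be the set of slopes of the polygons containing $w$.

\smallskip
\emph{Step 2.} We show that $\mathcal A(w)$ has one element whenever $c=\ell(w)\ne c_0$. Let $F=\link_wS$, regard $\bar\ell=\ell-c$ and $\bar\phi=\phi-\phi(w)$ as conical functions on $F$, and let $h$ be conical and adapted to $F$. The function $\bar\ell$ is not zero on $F$, and $\deg(\bar\ell\cdot h\cdot F)=0$ is a positive combination of its values on the rays. So $\bar\ell$ takes both signs on $F$.

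For a connected component $A$ of $F\cap\{\bar\ell\ne0\}$, put $u_A=|\bar\ell|\mathbf 1_A$. The cycle $u_A\cdot F$ is positive, and its rays are the boundary rays of $A$. It is not zero, because $F\setminus\{0\}$ is connected and is not equal to $A$. Every $u_{A'}$ vanishes on these rays, so $Q_w(u_A,u_{A'})=0$ for all $A,A'$. Apply Lemma~\ref{lem:local} to
$$u_A/Q_w(u_A,h)-u_{A'}/Q_w(u_{A'},h).$$
It shows that the cycles $u_A\cdot F$ are positive multiples of each other. Their sum is $|\bar\ell|\cdot F=2\max(\bar\ell,0)\cdot F$. Hence $w\in S_c$, and \emph{every} $A$ has \emph{every} ray of $\link_wS_c$ in its boundary.

The ratio $\bar\phi/\bar\ell$ is continuous on $A$ and takes finitely many values, so the slope is constant on $A$. It follows that $\mathcal A(w')=\mathcal A(w)$ for all $w'\in S_c$ near $w$. Thus $\mathcal A$ is constant on each component of $S_c$. The component of $w$ contains a transverse point. Near that point $S$ is a plane and $\phi\cdot S=0$, so $\phi$ is affine and there is only one slope.

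\smallskip
\emph{Step 3.} Let $\Omega$ be a connected component of $T\cap\{\ell>c_0\}$. By Step 2, $\phi=\alpha\ell+\beta$ on all of $\Omega$. The function $\ell$ is unbounded on $\Omega$. Otherwise it would attain its maximum at a point of $\Omega$, where $\bar\ell$ could not take both signs. Since $\phi$ is bounded, $\alpha=0$. The same argument applies to $T\cap\{\ell<c_0\}$. So $\phi$ is constant near a transverse point of $D$. This contradicts $\phi\cdot S=D-\lambda D'$.
\end{proof}

\begin{proposition}
\label{prop:level}
Let $\Gamma$ be a connected Lorentzian cycle of dimension $d\ge2$, with the polyhedral structure of an adapted function $h$. Let $\ell$ be an affine function such that $\max(\ell,c_0)\cdot\Gamma$ is disconnected for some $c_0$. Then there is a $c\in\RR$ with the following properties.
\begin{enumerate}
\item Some cell of $\Gamma$ is contained in $\{\ell=c\}$.
\item If an affine function $\psi$ is constant on each cell contained in $\{\ell=c\}$, then it is locally constant on $\max(\ell,c')\cdot\Gamma$ for every $c'\in\RR$.
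\end{enumerate}
\end{proposition}

\begin{proof}
Let $S=h^{d-2}\cdot\Gamma$ be the $2$-skeleton. The curve $S_{c_0}$ lies in $\max(\ell,c_0)\cdot\Gamma$ and meets each of its components, by Lemma~\ref{lem:numerical}(2). So it is disconnected. By Lemma~\ref{lem:level}, some $S_c$ has a component $E$ that is covered by cells contained in $\{\ell=c\}$. This gives (1).

A function $\psi$ as in (2) is constant on $E$. By Proposition~\ref{prop:bertini}, $E$ is proportional to $S_c$. Hence
$$h^{d-2}\cdot\max(\psi,0)\cdot\max(\ell,c)\cdot\Gamma=\max(\psi,0)\cdot S_c=0.$$
By Lemma~\ref{lem:numerical}, $\psi$ is locally constant on $\max(\ell,c)\cdot\Gamma$, and so also on the proportional cycles $\max(\ell,c')\cdot\Gamma$.
\end{proof}

\section{Connectivity}
\label{sec:connectivity}

A pure complex is \emph{$r$-connected through codimension one} if, after any $r-1$ or fewer closed facets are removed, any two remaining facets are joined by a path through remaining facets and ridges. The following theorem is due to Maclagan and Yu \cite{MY} and Gandini et al.\ \cite{GHM} for tropicalizations. Lee \cite{Lee} proved the same conclusion for uniquely balanced complexes, which include tropical linear spaces. The idea of cutting with hyperplanes that avoid the removed facets comes from \cite{MY}.

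\begin{theorem}
\label{thm:higher}
An L-irreducible cycle $X$ of dimension $d$ is connected through codimension one. For any polyhedral structure with lineality space $L$ of dimension $l<d$, it is $(d-l)$-connected through codimension one.
\end{theorem}

\begin{proof}
Write $X=p_*\Gamma$. If $d=0$, then $X$ is a point, so let $d\ge1$. Let $R_1,\dots,R_s$ be the removed facets, where $s=0$ for the first statement and $s\le d-l-1$ for the second. Let $a$ and $b$ be relative interior points of two other facets.

We choose convex functions $g_1,\dots,g_{d-1}$, each the sum of the absolute values of the equations of a finite set $\mathcal H_j$ of hyperplanes. For $j\le d-1-s$, take hyperplanes through $a$ whose normals span $\RR^n$, and likewise through $b$. For $j=d-1-s+i$ with $1\le i\le s$, take hyperplanes through $a$ that miss $R_i$ and whose normals span $L^\perp$, and likewise through $b$. These exist because the closed cones generated by $R_i-a$ and $R_i-b$ are pointed modulo $L$.

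For each $j$ we can select one hyperplane through $a$ from each of $\mathcal H_1,\dots,\mathcal H_{j-1}$ and two from $\mathcal H_j$, so that their equations are independent on the facet containing $a$. Indeed, at most $s+1\le d-l$ of them must have normals in $L^\perp$, and there are at most $d$ in total. The same holds at $b$.

Now translate each hyperplane by a small generic amount. The transverse intersections persist, so $g_1\cdots g_{j-1}\cdot g_j^2\cdot X\ne0$ for all $j$, and the curve $C=g_1\cdots g_{d-1}\cdot X$ meets the relative interiors of both facets. Moreover $C$ misses every $R_i$ and every cell of dimension at most $d-2$.

Pull the $g_j$ back to $\Gamma$. By the projection formula and Propositions~\ref{prop:closed} and~\ref{prop:bertini}, the cycles $g_1\cdots g_j\cdot\Gamma$ are connected for $j=1,\dots,d-1$. The last one is a curve with non-zero push-forward $C$, so $C$ is its image and is connected. A path in $C$ joins the two facets as required.
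\end{proof}

We come to the main theorem.

\begin{theorem}
\label{thm:main}
Let $X_1,\dots,X_k$ be L-irreducible cycles in $\RR^n$ whose stable intersection $X=X_1\cdots X_k$ is not zero.
\begin{enumerate}
\item $X$ is a sum of L-irreducible cycles that are proportional to each other.
\item If $X$ is not contained in a finite union of parallel hyperplanes, then $X$ is L-irreducible.
\item If $X$ is a fan, then $X$ is L-irreducible.
\end{enumerate}
In cases \textup{(2)} and \textup{(3)}, $X$ is connected through codimension one.
\end{theorem}

Write $X_i=(p_i)_*\Gamma_i$ with $\Gamma_i$ connected and Lorentzian. The product $W=\Gamma_1\times\dots\times\Gamma_k$ is connected and Lorentzian, and we regard the $p_i$ as maps on its ambient space. Let $\ell_1,\dots,\ell_m$ be the $m=(k-1)n$ coordinates of $(p_2-p_1,\dots,p_k-p_1)$. For $v\in\RR^m$ put
$$W_j(v)=\max(\ell_j,v_j)\cdots\max(\ell_1,v_1)\cdot W,\qquad Z=W_m(0).$$
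These cycles are Lorentzian by Proposition~\ref{prop:closed}. The maps $p_i$ agree on $Z$, and $X=(p_1)_*Z$ by the projection formula.

\begin{proposition}
\label{prop:fiber}
If $Z$ is disconnected, then $X$ is contained in a finite union of parallel hyperplanes.
\end{proposition}

\begin{proof}
We may assume that $\dim Z\ge1$, since otherwise $X$ is finite. Choose $h_i$ adapted to $\Gamma_i$. Then $h=\sum h_i$ is adapted to $W$, and every cell $\theta$ of $W$ is a product of cells of the $\Gamma_i$.

Let $\Phi_j=(\ell_1,\dots,\ell_j)$, and let $\mathcal B_j$ be the finite set of proper affine subspaces of $\RR^j$ that occur as the affine hull of some $\Phi_j(\theta)$. Call $v$ \emph{generic} if for all $j$:
\begin{enumerate}
\item[(G1)] $(v_1,\dots,v_j)$ lies in no member of $\mathcal B_j$;
\item[(G2)] no point $(v_1,\dots,v_{j-1},c)$ lies in two distinct hyperplanes of $\mathcal B_j$.
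\end{enumerate}
These conditions exclude finitely many proper affine subspaces of $\RR^m$. By (G1), the equations $\ell_1=v_1,\dots,\ell_j=v_j$ are transverse to every cell that their solution set meets. So the support of $W_j(v)$ is the whole solution set in $W$.

We first find a generic $v$ for which $W_m(v)$ is disconnected. Take $v=\varepsilon u$ with $u$ general and $\varepsilon>0$ small. The set $\Theta$ of cells that meet $\Phi_m^{-1}(\varepsilon u)$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$, we see that $Z$ is the union of the non-empty convex sets $\theta\cap\Phi_m^{-1}(0)$ with $\theta\in\Theta$. If $\theta$ and $\theta'$ meet in $\Phi_m^{-1}(\varepsilon u)$, then $\theta\cap\theta'\in\Theta$, so they also meet in $\Phi_m^{-1}(0)$. Hence $Z$ would be connected if $W_m(v)$ were.

Fix this $v$, and let $j$ be the least index for which $W_j(v)$ is disconnected. Then $\Gamma=W_{j-1}(v)$ is a connected Lorentzian cycle of dimension at least two in the affine space $\Lambda=\{\ell_1=v_1,\dots,\ell_{j-1}=v_{j-1}\}$. The restriction of $h$ to $\Lambda$ is adapted to $\Gamma$, with cells $\theta\cap\Lambda$. Apply Proposition~\ref{prop:level} to $\Gamma$ and $\ell_j$, and let $c$ be the resulting value.

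Consider a cell $\theta$ for which $\theta\cap\Lambda$ is non-empty and contained in $\{\ell_j=c\}$. There is at least one. By (G1), $\Phi_{j-1}$ has rank $j-1$ on $\theta$, and $\Lambda$ meets the relative interior of $\theta$. As $\ell_j$ is constant on $\theta\cap\Lambda$, the map $\Phi_j$ also has rank $j-1$ on $\theta$. So $\Phi_j(\theta)$ spans a hyperplane through $(v_1,\dots,v_{j-1},c)$. By (G2) it is the same hyperplane for all such $\theta$. Thus a single non-trivial combination
$$b_1\ell_1+\dots+b_j\ell_j=\psi_1\circ p_1+\dots+\psi_k\circ p_k$$
is constant on all of these cells. Here the $\psi_i$ are linear forms on $\RR^n$, not all zero.

Now we use that $\theta$ is a product. The summands $\psi_i\circ p_i$ depend on different factors, so each of them is constant on $\theta$. Choose $i$ with $\psi_i\ne0$. By Proposition~\ref{prop:level}, $\psi_i\circ p_i$ is locally constant on $W_j(v)$, and hence on its subset $W_m(v)$. By Lemma~\ref{lem:numerical}(1) and (3) it is locally constant on $Z$. So $\psi_i$ takes finitely many values on $X$.
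\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) follows from Proposition~\ref{prop:fiber}.

For (1), we show by induction on $j$ that the components of $W_j(0)$ are proportional. Let $g=\max(\ell_j,0)$. As $Y$ runs over the components of $W_{j-1}(0)$, the cycles $g\cdot Y$ are proportional to each other. By Proposition~\ref{prop:bertini}, each component of $g\cdot Y$ is proportional to $g\cdot Y$. This completes the induction. The push-forwards of the components of $Z$ are therefore proportional, and their sum is $X$. None of them is zero, by Lemma~\ref{lem:numerical}(2).

For (3), balancing shows that each summand in (1) has constant weight on every facet of $X$. So the summands are fans, and $X$ is a multiple of one of them by Lemma~\ref{lem:numerical}(4). The last sentence follows from Theorem~\ref{thm:higher}.
\end{proof}

\begin{corollary}
\label{cor:iff}
Let $X$ be a stable intersection of L-irreducible cycles that affinely spans $\RR^n$. The following are equivalent.
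\begin{enumerate}
\item $X$ is connected.
\item $X$ is not contained in a finite union of parallel hyperplanes.
\item $X$ is L-irreducible.
\item $X$ is connected through codimension one.
\end{enumerate}
\end{corollary}

\begin{proof}
A connected subset of finitely many parallel hyperplanes lies in one of them, so (1) implies (2). Theorems~\ref{thm:main} and~\ref{thm:higher} give $(2)\Rightarrow(3)\Rightarrow(4)$, and $(4)\Rightarrow(1)$ is clear.
\end{proof}

Condition (2) says that the directions of the cells of $X$ span $\RR^n$. By Lemma~\ref{lem:numerical}, it is unchanged when the factors are translated independently.

Hyperplane sections always belong to the exceptional case of Theorem~\ref{thm:main}. Nevertheless almost all of them behave well. The next statement should be compared with the tropical Bertini theorem of \cite{MY, GHM}, which gives a dense set of hyperplanes for a tropicalization.

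\begin{proposition}
\label{prop:hyperplane}
Let $X$ be L-irreducible of dimension at least two. There are finitely many lines such that $X\cdot H$ is L-irreducible for every hyperplane $H$ that is parallel to none of them.
\end{proposition}

\begin{proof}
Write $X=p_*\Gamma$ and give $\Gamma$ the structure of an adapted function. Take the lines spanned by the images of those edges that $p$ does not contract. Let $H=\{\psi=0\}$ and $\ell=\psi\circ p$. Then $p$ is constant on each cell on which $\ell$ is constant.

If $\max(\ell,0)\cdot\Gamma$ were disconnected, Proposition~\ref{prop:level} would make $p$ locally constant on every $\max(\ell,c')\cdot\Gamma$. This is false for a level that passes through the interior of a facet on which $p$ is injective. So $\max(\ell,0)\cdot\Gamma$ is connected. Its push-forward $\max(\psi,0)\cdot X$ is non-zero by Lemma~\ref{lem:numerical}(3).
\end{proof}

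\section{Tropical varieties of prime ideals}
\label{sec:ideals}

Let $K$ be an algebraically closed field with a real valuation, possibly trivial. For a subvariety $V$ of a torus we regard $\trop V$ as a set. This is harmless, because the support of a stable intersection of positive cycles depends only on their supports \cite[Lemma~2.6]{JY}.

\begin{theorem}
\label{thm:realizable}
\
\begin{enumerate}
\item If $V\subset\Gm^n$ is irreducible over $K$, then $\trop V$ is the support of an L-irreducible cycle.
\item Let $V_1,\dots,V_k\subset\Gm^n$ be irreducible over $K$. If the stable intersection of their tropicalizations is not contained in a finite union of parallel hyperplanes, then it is the tropicalization of an irreducible variety over an algebraically closed valued extension of $K$.
\end{enumerate}
\end{theorem}

Extending the field does not change tropicalizations. So we assume that the value group is $\RR$, and we fix a splitting of the valuation in order to define leading coefficients and initial degenerations $\init_wU$.

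We recall some facts about an irreducible variety $U$ from \cite[Chapter~3]{MS} and \cite{CP, OP}. The set $\trop U$ is connected and supports a positive cycle of dimension $\dim U$, and tropicalization commutes with monomial maps. For $w\in\trop U$, the variety $\init_wU$ has pure dimension $\dim U$ and tropicalization $\link_w\trop U$. Each of its points is the leading coefficient of a Zariski dense set of points of $U$ with valuation $w$.

\begin{definition}
A \emph{model} is an irreducible subvariety $U$ of a torus such that
\begin{enumerate}
\item[(M1)] $\trop U$ is the support of a Lorentzian cycle, and
\item[(M2)] for each $w$, all irreducible components of $\init_wU$ have the same tropicalization.
\end{enumerate}
\end{definition}

Products of models are models. The proof of the next lemma applies the argument of \cite[Theorem~6.1]{JY} to each initial degeneration.

\begin{lemma}
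\label{lem:slice}
Let $U\subset\Gm^N$ be a model, let $\pi:\Gm^N\to\Gm^e$ be a split surjection of tori, and let $v\in\RR^e$. Let $t$ be a point of $\Gm^e$ over an algebraically closed valued extension of $K$, with valuation $v$ and with leading coefficients $\bar t$ that are algebraically independent over the residue field $\kappa$ of $K$. Then the irreducible components of $U\cap\pi^{-1}(t)$ are models. Their tropicalizations are exactly the connected components of the stable intersection $\Gamma$ of $\trop U$ with $\{\pi=v\}$.
\end{lemma}

\begin{proof}
The cycle $\Gamma$ is Lorentzian by Proposition~\ref{prop:closed}. For $w$ with $\pi(w)=v$, put $G_w=\init_wU\cap\pi^{-1}(\bar t)$. Both $U\cap\pi^{-1}(t)$ and $G_w$ are generic fibers, so they are empty or of pure dimension $\dim U-e$.

Let $C$ be a component of $\init_wU$. Then $C\cap\pi^{-1}(\bar t)$ is empty or irreducible over the trivially valued field $\kappa(\bar t)$. Its geometric components therefore have the same tropicalization \cite[Proposition~4]{CP}. That set is the stable intersection of $\trop C$ with $\{\pi=0\}$ \cite[Theorem~3.5]{JY}. By (M2) it follows that $G_w\ne\emptyset$ exactly when $w\in\Gamma$, and that every component of $G_w$ has tropicalization $\link_w\Gamma$.

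Let $Y$ be a component of $U\cap\pi^{-1}(t)$ and let $w\in\trop Y$. By dimension, $\init_wY$ is a union of components of $G_w$. So $Y$ satisfies (M2), and $\trop Y$ agrees with $\Gamma$ near $w$. Being closed and connected, $\trop Y$ is a component of $\Gamma$, which gives (M1). Finally, if $w\in\Gamma$, then $G_w$ is a non-empty proper intersection of initial degenerations. So $w\in\trop(U\cap\pi^{-1}(t))$ by \cite[Theorem~1.4]{OP}, and every component of $\Gamma$ occurs.
\end{proof}

After a further extension $K$ is complete. It then contains a complete discretely valued field $\kk$ with algebraically closed residue field. In equal characteristic take $\overline\FF((s))$, where $\FF$ is the prime field and $\val(s)>0$. In mixed characteristic take the completed maximal unramified extension of $\QQ_p$. The following lemma is proved in the Appendix.

\begin{lemma}
\label{lem:alteration}
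Let $\cX$ be an irreducible subvariety of a torus defined over $\overline\kk$. There is a model $U$, defined over $\overline\kk$ and of the same dimension, with a coordinate projection $U\to\cX$ that is dominant.
\end{lemma}

\begin{proposition}
\label{prop:model}
For every irreducible $V\subset\Gm^n$ over $K$ there is a model $Y$ of the same dimension, over an extension of $K$, with a coordinate projection $p$ such that $p(\trop Y)=\trop V$.
\end{proposition}

\begin{proof}
Choose a tropical basis that generates the ideal of $V$. For each facet of $\trop V$, choose a point of $V$ whose valuation lies in its relative interior. Let $b\in\Gm^r(K)$ list the non-zero coefficients of the basis and the coordinates of these points, and put $\beta=\val(b)$. Let $B$ be the Zariski closure of $b$ over $\overline\kk$, of dimension $e$. The variety $V$ is defined over $\overline\kk(b)$. So it is the generic fiber of an irreducible variety $\cX\subset\Gm^n\times B$ over $\overline\kk$.

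Let $b'$ be any point of $B$ that is generic over $\overline\kk$ and has valuation $\beta$. The fiber $\cX_{b'}$ is irreducible of dimension $\dim V$. Its tropicalization lies in $\trop V$ because of the tropical basis. It meets the relative interior of every facet because of the chosen points. By balancing, $\trop\cX_{b'}=\trop V$.

Take $U\to\cX$ from Lemma~\ref{lem:alteration}, and let $p$ and $q$ be its projections to $\Gm^n$ and $\Gm^r$. Choose a split surjection $\pi:\Gm^r\to\Gm^e$ whose tropicalization is injective on each cell of $\trop B$. Since $q(\trop U)=\trop B$ is pure of dimension $e$, some facet of $\trop U$ has an $e$-dimensional image containing $\beta$. By \cite[Lemma~2.6]{JY}, the stable intersection of $\trop U$ with $\{\pi q=\pi(\beta)\}$ contains a point over $\beta$.

Lemma~\ref{lem:slice} gives a model $Y$ whose tropicalization contains this point, and which is a component of a generic fiber of $\pi q$ on $U$. As $\pi$ is dominant and generically finite on $B$, the image $q(Y)$ is a single generic point $b'$ of $B$, and $\val(b')=\beta$. As $U\to\cX$ is generically finite, $Y$ dominates $\cX_{b'}$. Hence $p(\trop Y)=\trop\cX_{b'}=\trop V$.
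\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realizable}]
Take $Y$ and $p$ from Proposition~\ref{prop:model}, and let $\Gamma$ be a Lorentzian cycle with support $\trop Y$. It is connected. Its image $\trop V$ is pure of dimension $\dim\Gamma$, so it is the support of $p_*\Gamma$. This proves (1).

For (2), choose such models $Y_i$ for the $V_i$ over a common extension, and use their tropicalizations to form the cycle $Z$ of Section~\ref{sec:connectivity}. It is connected by Proposition~\ref{prop:fiber}. Lemma~\ref{lem:slice}, applied to $Y_1\times\dots\times Y_k$, shows that $Z$ has support $\trop Y$ for an irreducible $Y$. The closure of $p_1(Y)$ is irreducible and has tropicalization $p_1(Z)$. This set is pure, and it has dimension $\dim Z$ because $(p_1)_*Z\neq0$. So it is the support of $(p_1)_*Z$, which is the stable intersection.
\end{proof}

\section{Sharpness of the hypotheses}
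\label{sec:sharp}

By Corollary~\ref{cor:iff}, the exception in Theorem~\ref{thm:main} is exact unless the stable intersection lies in a single hyperplane. In that case Theorem~\ref{thm:main}(1) still applies, but the conditions of the corollary are no longer equivalent.

\begin{example}
Let $\Delta$ be the standard tropical plane in $\RR^4$. Cartwright and Payne \cite[Example~3]{CP} give an irreducible variety over $\CC(t)$ with tropicalization $\Delta\cup(\Delta+(1,2,3,4))$. The two planes meet in one point. Regarding $t$ as a fifth coordinate gives an irreducible threefold over $\CC$, whose tropicalization meets the hyperplane $\{x_5=1\}$ transversely in this set. The stable intersection is connected, but not through codimension one.
\qed
\end{example}

Condition (L1) alone is not enough for Theorem~\ref{thm:main}.

\begin{example}
Let $F\subset\RR^6$ be the sum of the five planes $\RR e_i+\RR e_{i+1}$. It is connected and satisfies (L1). Intersect it stably with the hypersurface of $\max(1,x_1,x_2,x_5,x_6)$. The first plane contributes a tropical line, the second the line $e_2+\RR e_3$, and the third nothing. The last two planes behave symmetrically. The result has two connected components, one in the span of $e_1,e_2,e_3$ and one in the span of $e_4,e_5,e_6$. Its edge directions span $\RR^6$, so it does not lie in finitely many parallel hyperplanes.
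\qed
\end{example}

In fact every failure of (L2) leads to a failure of connectivity. Let $F$ be a positive two-dimensional fan and let $f_1,\dots,f_r$ be conical functions on it. The \emph{modification} of $F$ along them is
$$F'=\max(y_1,f_1)\cdots\max(y_r,f_r)\cdot(F\times\RR^r),$$
where $y_1,\dots,y_r$ are the coordinates and $e_1,\dots,e_r$ the unit vectors of $\RR^r$. It pushes forward to $F$, and it has three kinds of facets: the graphs of $(f_1,\dots,f_r)$ over the facets of $F$, the cones spanned by $-e_i$ and the graph over a ray of $f_i\cdot F$, and the cones spanned by $-e_i$ and $-e_j$, with weight $Q(f_i,f_j)$. So $F'$ is positive exactly when all $f_i\cdot F$ are positive and $Q(f_i,f_j)\ge0$ for $i\ne j$.

\begin{theorem}
\label{thm:converse}
For a positive two-dimensional fan $F$, the following are equivalent.
\begin{enumerate}
\item $F$ is Hodge.
\item Every non-zero push-forward of a positive modification of $F$ is connected through codimension one.
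\item No positive modification of $F$ has a push-forward whose support consists of two planes in $\RR^4$ meeting in a point.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $F$ is Hodge and $F'$ is a positive modification. A function that is linear on the cones of $F'$ is the pull-back of a function on $F$ plus a linear combination of the $y_i$. By the projection formula, $F'$ is Hodge. It then satisfies (L1), as in the proof of Proposition~\ref{prop:closed}, and Theorem~\ref{thm:higher} gives (2). Clearly (2) implies (3).

Suppose $Q$ is positive definite on a plane of conical functions on $F$. For $a$ in this plane put $a^\pm=\max(\pm a,0)$. By (\ref{eqn:integral}), $Q(a,a)=Q(a^+,a^+)+Q(a^-,a^-)$, and both terms depend continuously on $a$. They are exchanged when $a$ is replaced by $-a$. So for some $a\ne0$ they are equal, and hence both positive.

Subdivide $F$ into pointed cones on which $a^\pm$ are linear, and identify the functions that are linear on cones with their values on the rays. The matrix $M$ of $Q$ has non-negative off-diagonal entries, which vanish for non-adjacent rays. Let $I_+$ and $I_-$ be the sets of rays where $a>0$ and $a<0$. No ray of $I_+$ is adjacent to one of $I_-$. The principal submatrix on $I_\pm$ has a positive largest eigenvalue, with a non-negative eigenvector $f_\pm$ by the Perron--Frobenius theorem. Extend $f_\pm$ by zero. Then $Mf_\pm\ge0$, so $f_\pm\cdot F$ is positive. Also $Q(f_\pm,f_\pm)>0$ and $Q(f_+,f_-)=0$.

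The modification along $(f_+,f_+,f_-,f_-)$ is therefore positive. Under the projection to $\RR^4$, each of its facets maps into $\RR^2\times\{0\}$ or into $\{0\}\times\RR^2$. The negative quadrant of each plane is the image of a facet of positive weight. By balancing, the support of the push-forward is the union of the two planes, so (3) fails.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:alteration}}

We embed the dual complex of a semistable alteration by adding many very ample divisors. This device is due to Luxton and Qu \cite{LQ}, who used it in characteristic zero to construct sch\"on varieties.

\begin{proof}[Proof of Lemma~\ref{lem:alteration}]
Let $d=\dim\cX$. We may assume $d\ge1$. We freely replace $\kk$ by finite extensions, and write $R$ for its valuation ring and $\varpi$ for a uniformizer.

By de Jong's theorem \cite[Theorem~6.5]{deJong}, there is a regular projective flat $R$-scheme $\cY$ with geometrically irreducible generic fiber, a strict normal crossings divisor $D$ containing the special fiber, and a dominant generically finite morphism $\cY\setminus D\to\cX$. After blowing up the strata of $D$ in order of increasing dimension, every intersection of components of $D$ is connected or empty.

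\smallskip
\emph{The embedding.} Choose a line bundle $\mathcal L$ such that $\mathcal L$ and all $\mathcal L(E)$ are very ample, where $E$ runs over the components of $D$. For $1\le j\le 2d+3$, successively add to $D$ members $H_j$ of $|\mathcal L|$ and $H_{E,j}$ of $|\mathcal L(E)|$ with general reduction. By Bertini's theorem on the strata of the special fiber, the enlarged divisor has strict normal crossings, and we call it $D$ again. Denote the old components and the added divisors by $D_a$, $a\in A$, and put $D_I=\bigcap_{a\in I}D_a$. Call $I$ \emph{vertical} if it includes a component of the special fiber and $D_I\neq\emptyset$. Then $D_I$ is smooth and projective of dimension $d+1-|I|$ over the residue field. By Bertini's theorem it is connected if this dimension is positive.

Let $y_0=\varpi$. Let $y_1,\dots,y_N$ be the coordinates of $\cX$, followed by rational functions with divisors $H_j-H_1$ and $E+H_1-H_{E,j}$ for all $E$ and $j$. Let $U$ be the closure of the image of $(y_1,\dots,y_N):\cY\setminus D\to\Gm^N$. It is irreducible of dimension $d$ and projects dominantly to $\cX$.

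Let $\Delta\subset\RR^A$ be the fan with cones $\RR_{\ge0}^I$ for $D_I\ne\emptyset$. Let $\iota:\RR^A\to\RR^{1+N}$ send $e_a$ to $u_a=(\ord_{D_a}y_j)_{j=0}^N$. This map is injective on $\Delta$. Indeed, let $z\in\ker\iota$ be a difference of two points of $\Delta$. It has at most $2d+2$ non-zero coordinates. Its $2d+3$ coordinates at the $H_j$ are equal, so they vanish. Its coordinates at the $H_{E,j}$ then equal the one at $E$, so these vanish too.

Let $\Gamma\subset\RR^N$ be the slice of $\iota(\Delta)$ where the zeroth coordinate equals $\val(\varpi)$. Its cells correspond to the vertical sets $I$. A $K$-point of $\cY\setminus D$ specializes to the special fiber. The valuations of local equations of the $D_a$ form a point $x\in\Delta$, and the valuations of the $y_j$ are $\iota(x)$. Conversely, every point of the slice is attained by a monomial valuation along a stratum. Hence $\trop U=\Gamma$. In particular $\Gamma$ is pure of dimension $d$.

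\smallskip
\emph{Condition \textup{(M1)}.} The slice is transverse to the cones that it meets, so it has the same stars as $\iota(\Delta)$ at these cones. It therefore suffices to work with $\iota(\Delta)$ at vertical sets. For $|J|=d+1$, give the cone of $J$ the weight $\#D_J$ times the volume of the parallelepiped spanned by the $u_a$, $a\in J$. If $|I|=d$, then $\sum_a(D_a\cdot D_I)\,u_a=0$, because principal divisors have degree zero on the curve $D_I$. Modulo the $u_a$ with $a\in I$, this is the balancing condition.

If $\dim D_I\ge2$, choose an $H_j$ that does not occur in $I$. It is ample, so it meets every non-empty $D_{I\cup\{a\}}$. Its ray in the star of $I$ is thus adjacent to all other rays. This gives (L1).

Suppose $D_I$ is a surface. The rays of the star correspond to the non-empty curves $C_a=D_a\cap D_I$ with $a\notin I$. Let $\xi_a$ be the function, linear on cones, that is $1$ at the image of $u_a$ and $0$ on the other rays. Up to a common positive factor, $Q(\xi_a,\xi_b)=\#D_{I\cup\{a,b\}}=C_a\cdot C_b$ for $a\ne b$. Linear functions on the star lie in the kernel of $Q$. Under $\xi_a\mapsto C_a$ they go to real combinations of principal divisors on $D_I$, so they also lie in the kernel of the intersection form. On each ray some linear function is non-zero, so the diagonal entries of the two forms agree as well. The Hodge index theorem for the smooth connected projective surface $D_I$ now gives (L2).

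\smallskip
\emph{Condition \textup{(M2)}.} Let $w$ lie in the relative interior of the cell of $I$. If this cell is a facet, then $\link_w\Gamma$ is a $d$-dimensional linear space, and it is the tropicalization of every component of $\init_wU$.

Otherwise $D_I^\circ=D_I\setminus\bigcup_{a\notin I}D_a$ is irreducible. Over the residue field of $K$, let $P\to D_I^\circ$ be the $\Gm^I$-bundle formed by the non-zero vectors of the line bundles $\mathcal O(D_a)$, $a\in I$. Locally each $y_j$ is a unit times a monomial in the equations of these $D_a$. So it has a leading term $\bar y_j$, which is an invertible function on $P$ that transforms by a character of $\Gm^I$.

Since $\iota$ is injective on $\Delta$, a $K$-point of $\cY\setminus D$ with valuation $w$ specializes to $D_I^\circ$. Its leading terms define a point of the subvariety $P'\subset P$ on which $\bar y_0$ equals the leading coefficient of $\varpi$. Hence $\init_wU$ is contained in the image of $P'$ under $(\bar y_1,\dots,\bar y_N)$. Both $P'$ and $\init_wU$ have pure dimension $d$, so each component of $\init_wU$ is the closure of the image of a component of $P'$. Finally, $P'$ is a torsor over $D_I^\circ$ under the kernel of the character of $\bar y_0$, so this kernel permutes the components of $P'$ transitively. The components of $\init_wU$ are therefore torus translates of each other, and they have the same tropicalization.
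\end{proof}

\end{document}
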